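\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Real-rooted polynomials and balanced complexes]{Real-rooted polynomials, balanced complexes and $g$-vectors of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real-rooted polynomial, balanced complex, simplicial polytope, $g$-vector, $\gamma$-vector, discriminant}
\subjclass[2020]{05E45, 52B05, 26C10, 11R80}

\begin{abstract}
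We show that a real-rooted polynomial with nonnegative integer coefficients and constant term one is always the $f$-polynomial of a balanced simplicial complex. This answers a question of Bell and Skandera, and it strengthens the theorem of Guo and Kang on palindromic real-rooted polynomials and simplicial polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $h(t)=\sum_{i=0}^d h_it^i$ be \emph{palindromic}, meaning that $h_i=h_{d-i}$ for all $i$. Its $g$-vector $g(h)$ and its $\gamma$-vector $\gamma(h)$, both indexed by $0\le i\le\lfloor d/2\rfloor$, are given by
\[
g_0=h_0,\qquad g_i=h_i-h_{i-1},\qquad h(t)=\sum_i\gamma_i\,t^i(1+t)^{d-2i}.
\]

Guo and Kang \cite{GK} solved a problem of Brenti \cite[Problem 2.9]{Brenti} by realizing each monic, palindromic, real-rooted $h(t)\in\N[t]$ as the $h$-polynomial of a simplicial polytope. By the $g$-theorem \cite{BL,Stanley}, their result says exactly that $g(h)$ counts the monomials of a multicomplex by degree. We prove the following stronger statement.

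\begin{theorem}\label{thm:pal}
Suppose that $h(t)\in\N[t]$ is monic, palindromic and real-rooted. Then $\gamma(h)$ is the $f$-vector of a balanced simplicial complex, and $g(h)$ is the $f$-vector of a pure shellable simplicial complex. In particular, $h(t)$ is the $h$-polynomial of a simplicial polytope.
\end{theorem}

It is a consequence of our main result, which needs no symmetry.

\begin{theorem}\label{thm:main}
Every real-rooted polynomial $A(t)=1+a_1t+\cdots+a_rt^r\in\N[t]$ is the $f$-polynomial of a balanced simplicial complex.
\end{theorem}

Here $f_i(\Delta)$ is the number of $i$-element faces of a simplicial complex $\Delta$, the $f$-polynomial is $\sum_if_i(\Delta)t^i$, and trailing zeros of vectors are ignored. The complex is \emph{$r$-colorable} if its vertices can be colored with $r$ colors so that no face repeats a color. It is \emph{balanced} if this is possible with $r=\dim\Delta+1$; purity is not required. A \emph{flag} complex is the complex of cliques of a graph.

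Bell and Skandera \cite{BS} showed that $(1,a_1,\dots,a_r)$ is the $f$-vector of a multicomplex, and this is the result used in \cite{GK}. They asked whether a simplicial complex can always be found \cite[Question 1.1]{BS}. Mu and Welker \cite{MW,MW2} gave a positive answer under an additional numerical hypothesis and for several classical families. They also introduced a recursive decomposition, which turned out not to preserve real-rootedness \cite{LWZ}. Theorem \ref{thm:main} answers the question in full, with a complex that uses the least possible number of colors. The natural next strengthening is false.

\begin{proposition}\label{prop:flag}
There are polynomials as in Theorem \ref{thm:main} which are not $f$-polynomials of flag complexes.
\end{proposition}

\begin{remark}
Theorem \ref{thm:pal} does not follow from the existence of a polytope. The cyclic $4$-polytope with six vertices has $g$-vector $(1,1,1)$, and no simplicial complex has this $f$-vector. Also, Newton's inequalities suffice for the multicomplex theorem \cite{MW} but not for Theorem \ref{thm:main}. The sequence $(1,6,12,12,6,1)$ satisfies them, although six $4$-sets always contain at least thirteen $3$-sets.
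\end{remark}

The proof of Theorem \ref{thm:main} rests on three results. For $\lambda\in\mathbb R^r$, let $e_j(\lambda)$ be the $j$th elementary symmetric function, and put
\[
p_j(\lambda)=e_j(\lambda)\Big/\binom rj .
\]
Let $\tau^r(n)$ be a vector of $r$ nonnegative integers which sum to $n$ and differ by at most one. Then $\binom nj_r=e_j(\tau^r(n))$ counts the $j$-cliques of a Tur\'an graph. For $1\le k\le r$, each positive integer $a$ has a unique expansion
\begin{equation}\label{eq:cascade}
a=\sum_{j=\ell}^k\binom{n_j}{j}_{r-k+j}
\end{equation}
with $n_\ell\ge\ell\ge1$ and $n_j-\lfloor n_j/(r-k+j)\rfloor>n_{j-1}$ for $j>\ell$. In particular, $n_j\ge j$ for all $j$. Set
\[
\partial_k^{(r)}(a)=\sum_{j=\ell}^k\binom{n_j}{j-1}_{r-k+j}.
\]
The first result is the theorem of Frankl, F\"uredi and Kalai.

\begin{theorem}[\cite{FFK}]\label{thm:ffk}
Let $k\le r$. A vector $(1,a_1,\dots,a_k)$ of positive integers is the $f$-vector of an $r$-colorable complex if and only if $\partial_j^{(r)}(a_j)\le a_{j-1}$ for $2\le j\le k$.
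\end{theorem}

The second is an arithmetic improvement of Maclaurin's inequality. Call $\lambda\in\mathbb R^r$ a \emph{conjugate vector} if its entries are the $r$ conjugates of a totally real algebraic integer of degree $r$.

\begin{theorem}\label{thm:arith}
Let $3\le k\le r$, and let $\lambda\in\mathbb R^r$ be a conjugate vector with $p_1,\dots,p_k>0$. Then $G=p_k^{1/k}$ and $H=p_k/p_{k-1}$ satisfy
\begin{equation}\label{eq:gap}
\frac{G^4}{H^2}\ge G^2+\frac{3(k-1)}{2(r-1)}.
\end{equation}
\end{theorem}

The third says that \eqref{eq:gap} implies the inequality of Theorem \ref{thm:ffk}, provided that $H$ is not too large.

\begin{theorem}\label{thm:crit}
Let $3\le k\le r$. Given positive integers $a_{k-1}$ and $a_k$, define $G,H>0$ by
\[
a_k=\binom rkG^k,\qquad a_{k-1}=\binom r{k-1}\frac{G^k}{H}.
\]
If \eqref{eq:gap} holds, $G\ge1$ and $H\le\max(2,k/2)$, then $\partial_k^{(r)}(a_k)\le a_{k-1}$.
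\end{theorem}

Theorems \ref{thm:arith} and \ref{thm:crit} are proved in Sections \ref{sec:arith} and \ref{sec:crit}. In Section \ref{sec:main} we reduce to an irreducible polynomial $A(t)=\prod_i(1+\lambda_it)$, and we subtract $1$ from all the $\lambda_i$ as long as $H$ is too large. Some $\lambda_i$ may become negative in this process, which is why Theorem \ref{thm:arith} allows negative entries.

\begin{remark}
Nevo and Petersen \cite{NP} conjectured that the $\gamma$-vector of a flag homology sphere is the $f$-vector of a balanced complex. Theorem \ref{thm:pal} confirms this whenever the $h$-polynomial is real-rooted, which is not always the case \cite{Gal}. By \cite{BW}, this includes the barycentric subdivisions of spheres treated by Nevo, Petersen and Tenner \cite{NPT}. The passage from $\gamma(h)$ to $g(h)$ that we use is theirs \cite[Proposition 6.4]{NPT}; Guo and Kang extended it to multicomplexes.
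\end{remark}

\section{Proof of Theorem \ref{thm:arith}}\label{sec:arith}

Let $Q$ be a monic polynomial with distinct real zeros $z_1,\dots,z_n$, where $n\ge2$. Define $v(Q)=v(z)>0$ by
\[
\disc Q=\prod_{i<j}(z_i-z_j)^2=v(Q)^{\binom n2}\prod_{j=1}^nj^j .
\]
With $D=d/dx$, the Hermite polynomial $e^{-D^2/2}x^n$ has $v=1$ \cite[Section 6.71]{Szego}. We need three facts about $v$.

The first is the monotonicity of finite free entropy, due to Garza-Vargas, Srivastava and Stier \cite{GSS}. For completeness we include a proof along their lines.

\begin{lemma}[\cite{GSS}]\label{lem:gss}
If $n\ge3$, then $v(Q'/n)\ge v(Q)$.
\end{lemma}

\begin{proof}
Put $Q_t=e^{-tD^2/2}Q$. Its zeros move with velocities $s_i=\sum_{j\ne i}(z_i-z_j)^{-1}$, so $\frac d{dt}\log\disc Q_t=2\|s\|^2$. In particular they stay real and distinct for $t\ge0$. The same applies to $Q_t'/n$, whose velocity vector we call $\tilde s$.

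Let $\Pi$ be the orthogonal projection onto $(1,\dots,1)^\perp$. On this subspace, $\Pi\diag(z)\Pi$ has characteristic polynomial $Q_t'/n$. Hence the $\tilde s_i$ are the diagonal entries of $\Pi\diag(s)\Pi$ in an orthonormal basis. Since $\sum_is_i=0$,
\[
\|\tilde s\|^2\le\operatorname{tr}\bigl((\Pi\diag(s)\Pi)^2\bigr)=(1-2/n)\|s\|^2 .
\]
As $\binom{n-1}2=(1-2/n)\binom n2$, the ratio $v(Q_t)/v(Q'_t/n)$ is nondecreasing in $t$. It tends to $1$ as $t\to\infty$, because $t^{-n/2}Q_t(\sqrt t\,x)$ tends to the Hermite polynomial, and likewise for the derivative.
\end{proof}

\begin{lemma}\label{lem:disc}
If $\lambda\in\mathbb R^r$ is a conjugate vector and $r\ge3$, then $v(\lambda)\ge\frac3{2(r-1)}$.
\end{lemma}

\begin{proof}
The discriminant of $\lambda$ is at least that of the totally real field $\mathbb Q(\lambda_1)$. The latter is at least $49$ for $r=3$ and at least $725$ for $r=4$; see \cite{Voight}. For every $r$ it exceeds $29.099^r\,e^{-8.3185}$, by an unconditional bound of Odlyzko; see \cite[Section 2]{Takeuchi} and the survey \cite{Odlyzko}. For $r\ge5$ this is more than $5000\cdot29^{r-5}$.

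We must compare these numbers with $D_r=\bigl(\frac3{2(r-1)}\bigr)^{\binom r2}\prod_{j\le r}j^j$. We have $D_3<46$, $D_4=432$ and $D_5<4752$. Finally,
\[
\frac{D_{r+1}}{D_r}=(r+1)\Bigl(\frac32\Bigr)^r\Bigl(1+\frac1r\Bigr)^r\Bigl(1-\frac1r\Bigr)^{\binom r2}\le e^{3/2}(r+1)\,0.91^r<20.\qedhere
\]
\end{proof}

The last fact is a simplified form of an inequality of Siegel \cite{Siegel}.

\begin{lemma}\label{lem:siegel}
Let $z_1,\dots,z_k$ be distinct positive numbers, $k\ge2$, with arithmetic mean $M_1$ and geometric mean $M_0$. Then $M_1^2\ge M_0^2+(k-1)v(z)$.
\end{lemma}

\begin{proof}
We use a theorem of Stieltjes \cite[Sections 6.7 and 6.71]{Szego}. For $\alpha>-1$, among positive vectors with mean $k+\alpha$, the quantity $\prod_{i<j}(z_i-z_j)^2\prod_iz_i^{\alpha+1}$ is largest at the zeros of the Laguerre polynomial $L_k^{(\alpha)}$. These zeros have product $\prod_{j=1}^k(j+\alpha)$ and discriminant $\prod_{j=1}^kj^j(j+\alpha)^{j-1}$.

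Put $K=k-1$ and scale so that $M_1=1$. Choose $\epsilon\in(0,1/K)$ with $M_0^k=\prod_{i=0}^K(1-i\epsilon)$, and let $\alpha=1/\epsilon-k$. Then $z/\epsilon$ has the same mean and product as the Laguerre zeros, so its discriminant is at most theirs. With the weighted AM--GM inequality, this gives
\[
v(z)\le\epsilon\prod_{i=0}^K(1-i\epsilon)^{(K-i)/\binom k2}\le\epsilon\Bigl(1-\frac{K-1}3\,\epsilon\Bigr).
\]
Maclaurin's inequality gives
\[
M_0^2\le p_2(1,1-\epsilon,\dots,1-K\epsilon)=\Bigl(1-\frac{K\epsilon}2\Bigr)^2-\frac{K+2}{12}\,\epsilon^2 .
\]
Therefore $M_0^2+Kv(z)\le1-(K-1)(K-2)\epsilon^2/12\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
The monic multiple of the $(r-k)$th derivative of $\prod_i(x+\lambda_i)$ is
\begin{equation}\label{eq:Pk}
P_k(x)=\sum_{j=0}^k\binom kjp_j(\lambda)\,x^{k-j}=\prod_{i=1}^k(x+\xi_i).
\end{equation}
The $\xi_i$ are real and distinct by Rolle's theorem, and they are positive because the coefficients are. Their geometric mean is $G$ and their harmonic mean is $H$. Lemmas \ref{lem:gss} and \ref{lem:disc} give $v(\xi)\ge\frac3{2(r-1)}$. The numbers $z_i=1/\xi_i$ have $v(z)=v(\xi)/G^4$, so Lemma \ref{lem:siegel} yields
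\[
H^{-2}\ge G^{-2}+(k-1)v(\xi)G^{-4}.
\]
This implies \eqref{eq:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We bound $\partial_k^{(r)}$ by a family of affine functions and then estimate their constant terms. Fix $3\le k\le r$ and write
\[
K=k-1,\qquad m=r-k,\qquad y=\frac K{r-1}\in(0,1].
\]
For $2\le j\le k$ and $x>0$, put
\[
q_j=\binom{m+j}j\Big/\binom rk,\qquad \mu_j=\frac{j(j+1)}{2(m+j+1)},\qquad x_j=\frac{j-1}K\,x .
\]
Thus $q_k=1$, $q_K=k/r$, and $q_{j-1}\le yq_j$ for $3\le j\le K$. The numbers $\mu_j$ increase with $j$. Define
\begin{gather*}
w_j(x)=\max\Bigl(0,\ \sup_{n\ge j}\Bigl[j\,p_{j-1}(\tau^{m+j}(n))-\frac{j-1}x\,p_j(\tau^{m+j}(n))\Bigr]\Bigr),\\
S(x)=x^{-K}\sum_{j=2}^kq_j\,w_j(x_j).
\end{gather*}
Each $w_j$ is a nondecreasing function.

\begin{lemma}\label{lem:line}
In the notation of Theorem \ref{thm:crit}, suppose that some $x>0$ satisfies
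\begin{equation}\label{eq:line}
(G/x)^k\,(kx/H-K)\ge S(x).
\end{equation}
Then $\partial_k^{(r)}(a_k)\le a_{k-1}$.
\end{lemma}

\begin{proof}
Let $\kappa=K/((m+1)x)$, and expand $a_k$ as in \eqref{eq:cascade}. Since $\binom{m+j}{j-1}=\frac j{m+1}\binom{m+j}j$, for $j\ge2$ we have
\[
\binom{n_j}{j-1}_{m+j}-\kappa\binom{n_j}j_{m+j}\le\frac1{m+1}\binom{m+j}jw_j(x_j).
\]
For $j=1$, if this term occurs, the left side is less than $1$. Summing and using \eqref{eq:line}, we obtain
\[
\partial_k^{(r)}(a_k)-\kappa a_k<1+\frac{x^KS(x)}{m+1}\binom rk\le1+a_{k-1}-\kappa a_k .
\]
The claim follows because $\partial_k^{(r)}(a_k)$ and $a_{k-1}$ are integers.
\end{proof}

For a positive integer $N$, let $\epsilon_N=\frac1{4N(N+1)}$ and $\eta_N=-\log(1-\epsilon_N)$. Thus $\eta_1=\log\frac87$ and $\eta_2=\log\frac{24}{23}$. Let $\iota=\min(m,1)$.

\begin{lemma}\label{lem:w}
Let $2\le j\le k$, and let $N$ be a positive integer.
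\begin{enumerate}
\item[(a)] $w_j(N)=N^{j-1}$. In particular, $w_j(x)\le1$ for $x\le1$.
\item[(b)] $w_j(x)\le e^{\eta_N\mu_j}x^{j-1}$ for $N\le x\le N+1$.
\item[(c)] $w_j(x)\le\max(\iota,\,e^{\eta_1\mu_j}x^{j-1})$ for all $x>0$.
\item[(d)] If $k=3$, then $w_3(x)\le\bigl(1+\frac3{8r-11}\bigr)x^2$ for $1\le x\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=m+j$, and let $F(n)$ be the bracket in the definition of $w_j(x)$. We pass from $\tau^R(n)$ to $\tau^R(n+1)$ by raising a smallest entry $M=\lfloor n/R\rfloor$. If $\sigma$ is the vector of the other entries, then
\[
F(n+1)-F(n)=\frac{j(j-1)}R\Bigl(p_{j-2}(\sigma)-\frac{p_{j-1}(\sigma)}x\Bigr).
\]
Since $Mp_{j-2}(\sigma)\le p_{j-1}(\sigma)\le(M+1)p_{j-2}(\sigma)$, this difference is nonnegative if $M+1\le x$ and nonpositive if $M\ge x$. For $x=N$ the maximum is therefore attained at $(N,\dots,N)$, which gives (a). If $m=0$ and $x\le1$, it is attained at $n=R$ and equals $j-(j-1)/x\le x^{j-1}$. Hence (c) will follow from (a) and (b).

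Let $N\le x\le N+1$. The maximum is attained at a vector $\tau=\tau^R(n)$ with entries in $\{N,N+1\}$. For this vector put $H_i=p_i/p_{i-1}$ and $\delta_i=1-H_{i+1}/H_i$. Newton's inequalities say that $\delta_i\ge0$. By the AM--GM inequality,
\begin{equation}\label{eq:Fprod}
F(n)\le x^{j-1}\frac{p_{j-1}^{\,j}}{p_j^{\,j-1}}=x^{j-1}\prod_{i=1}^{j-1}(1-\delta_i)^{-i}.
\end{equation}

Write $a=N$ and $b=N+1$. The polynomial $T(t)=\prod_i(1+\tau_it)$ satisfies $(1+at)(1+bt)T'=(n+Rab\,t)T$. Comparing coefficients gives
\[
(R-i)H_{i+1}+i\,(a+b-ab/H_i)=n\qquad(0\le i\le R).
\]
Here and below, terms with coefficient zero are omitted. Subtracting consecutive equations and multiplying by $H_i$, we get
\[
(R-i)H_i^2\,\delta_i+(i-1)ab\,\delta_{i-1}=(H_i-a)(b-H_i).
\]
The right side is at most $1/4$, and it is also at most $H_i^2/(4ab)$. So it is at most $\epsilon_N\min(H_i^2,ab)$, and
\begin{equation}\label{eq:delta}
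(R-i)\delta_i+(i-1)\delta_{i-1}\le\epsilon_N\qquad(1\le i\le R).
\end{equation}
Multiplying by $i$ and summing over $i\le j$ gives $\sum_{i<j}i\delta_i\le\mu_j\epsilon_N$. As $0\le\delta_i\le\epsilon_N$, convexity gives $-\log(1-\delta_i)\le\eta_N\delta_i/\epsilon_N$. Now (b) follows from \eqref{eq:Fprod}.

For (d), we have $R=r$ and $\epsilon_1=1/8$. If $r\ge4$, add the cases $i=1,2$ of \eqref{eq:delta} with weights $\frac{r-4}{(r-1)(r-2)}$ and $\frac2{r-2}$. If $r=3$, add the cases $i=1,3$ with weights $\frac12$ and $1$. Either way $\delta_1+2\delta_2\le\frac3{8(r-1)}$. It remains to use $(1-\delta_1)(1-\delta_2)^2\ge1-\delta_1-2\delta_2$ in \eqref{eq:Fprod}.
\end{proof}

For $x>0$, define $u=u(x)$, $E=E(x)>1$ and $s=s(x)$ by
\[
u=\frac{3y}{2x^2},\qquad E^4-E^2=u,\qquad s=E^2-1 .
\]
Then \eqref{eq:gap} says that $G/H\ge E(H)$. Note that $u=s+s^2$, that $E^6\ge1+3u$, and that $xE(x)$ increases with $x$.

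\begin{lemma}\label{lem:integer}
We have $S(1)\le1+\frac59ky$. If $k\le4$, then also $S(2)\le1+\frac18ky$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:qsum}
\sum_{j=2}^Kq_j=\frac k{m+1}-\frac{m+2}{\binom rk}\le\frac59\,ky\qquad\text{if }m\ge1 .
\end{equation}
The equality comes from $\sum_{j=0}^K\binom{m+j}j=\binom rK$. For $k=3$ the sum is $3/r$, and the inequality is clear. For $k\ge4$, divide the sum by $ky$. If $m=1$ the quotient is $\frac12\bigl(1+\frac{k-5}{k^2-1}\bigr)\le\frac59$. If $m\ge2$ it is at most $\frac{K+m}{K(m+1)}\le\frac59$.

Next, put $\rho=(1-1/K)^{K-1}\le\frac12$. Since $i\log(i/K)$ is convex in $i$,
\begin{equation}\label{eq:rho}
(i/K)^i\le\rho\qquad(1\le i\le K-1).
\end{equation}
The bound on $S(1)$ follows from Lemma \ref{lem:w}(a) and \eqref{eq:qsum} if $m\ge1$. If $m=0$, it follows from \eqref{eq:rho} and the bound $w_j(x)\le x^{j-1}$ for $x\le1$ obtained above.

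For $k=3$ we have $S(2)=1+\frac3{4r}\le1+\frac38y$. For $k=4$ we have $e^{\eta_1\mu_3}\le e^{1/r}\le\frac r{r-1}$, so
\[
S(2)\le1+\frac8{9(r-1)}+\frac3{2r(r-1)}\le1+\frac y2.\qedhere
\]
\end{proof}

The main estimate is the following.

\begin{lemma}\label{lem:S}
The inequality $S(x)\le E(x)^k$ holds if $k\le4$, $x\ge1$ and $xE(x)\le2$. It also holds if $k\ge5$ and $1\le x\le k/2$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:w} throughout, together with $e^z-1\le z/(1-z/2)$ for $0\le z<2$.

\smallskip\noindent\emph{Case $k=3$.}
Here $S(x)\le1+\frac3{8r-11}+(1-\frac1r)u$. Since $s<1$, we have $E^3\ge1+\frac32s+\frac14s^2$. So it suffices to prove
\begin{equation}\label{eq:k3}
\frac s2-\frac34s^2+\frac{s+s^2}r\ge\frac3{8r-11}.
\end{equation}
The left side is concave in $s$, so we only check the two ends of the range.

If $xE=2$, then $s=\frac3{4(r-1)}\le\frac38$. The right side of \eqref{eq:k3} equals $\frac s{2-s}\le\frac s2+\frac4{13}s^2$, while $\frac{s+s^2}r=\frac{4+4s}{3+4s}s^2\ge\frac{11}9s^2$. Thus \eqref{eq:k3} holds.

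If $x=1$, then $u=\frac3{r-1}\le\frac32$. Hence $\frac1r\ge\frac29u$, and the right side is at most $\frac2{13}u$. The difference of the two sides is then at least $s(0.34-0.69s+0.44s^2)>0$.

\smallskip\noindent\emph{Case $k=4$.}
We have $e^{\eta_1\mu_3}\le\frac r{r-1}$ and
\[
(r-1)(e^{\eta_1\mu_4}-1)\le\frac{1.34(r-1)}{r+0.33}\le1.34-\frac{1.64}r .
\]
After multiplying $S-1\le E^4-1$ by $(r-1)x^2$, it therefore suffices to prove
\begin{equation}\label{eq:k4}
\Bigl(1.34-\frac{1.64}r\Bigr)x^2+\max\Bigl(\frac{4(r-1)}{rx},\frac{16x}9\Bigr)+\frac{12}{rx}\le\frac92\,(1+E^{-2}).
\end{equation}
The left side is convex in $x$. The right side is concave, since $E^{-2}=\bigl(x\sqrt{x^2+6y}-x^2\bigr)/(3y)$. Again we check the ends.

At $x=1$ the left side is $5.34+6.36/r\le6.93$. The right side exceeds $6.96$, because $E^2\le(1+\sqrt7)/2$.

If $xE=2$, then $s=\frac9{8(r-1)}\le\frac38$ and $x>\frac32$. Divided by $x^2$, the right side of \eqref{eq:k4} becomes $\frac98(2+s)$, and the left side becomes
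\[
1.34-\frac{1.64}r+\frac89E+\frac{3E^3}{2r}\le2.23+\frac49s+\frac{0.78}r .
\]
The difference is at least $0.02+0.68s-0.78/r\ge0.02-0.015/r>0$.

\smallskip\noindent\emph{Preparation for $k\ge5$.}
For $1\le\theta\le1.52$, define
\[
Y_\theta(x)=\frac{x^{2-K}}y\sum_{j=2}^Kq_j\max\bigl(\iota,\ \theta x_j^{\,j-1}\bigr).
\]
This is a convex function of $x>0$, since all integer powers of $x$ are convex. We have $\theta\rho\le1.52\cdot\frac{27}{64}<0.65$. So \eqref{eq:qsum} and \eqref{eq:rho} give
\begin{equation}\label{eq:Y1}
Y_\theta(1)\le\max\bigl(\tfrac59k,\ 0.65(k-2)\bigr).
\end{equation}

\smallskip\noindent\emph{Case $5\le k\le7$.}
We have $\frac{x^2}y(E^k-1)\ge\Lambda$, with $\Lambda$ as in the table below. For $k=6,7$ this follows from $E^6\ge1+3u$. For $k=5$ it follows from
\[
\frac{d(E^5)}{du}=\frac{5(1+s)^{3/2}}{2(1+2s)}>2.296,
\]
the minimum being at $s=\frac12$. Put
\[
\theta=e^{\eta_1\mu_K}\le\bar\theta=(8/7)^{K/2},\qquad\beta_N=\frac{e^{\eta_N\mu_k}-1}y\le\frac{\eta_Nk(k+1)}{2K}.
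\]
It suffices to prove $\beta_1x^2+Y_\theta(x)\le\Lambda$ on $[1,2]$ and $\beta_2x^2+Y_\theta(x)\le\Lambda$ on $[2,k/2]$. By convexity and $\beta_2\le\beta_1$, we need only the first inequality at $x=1,2$ and the second at $x=k/2$.

The quantity $\theta q_K/y=\frac kK(1-\frac1r)e^{\eta_1kK/(2r)}$ increases with $1/r\in(0,1/k]$, because $\eta_1kK/2\ge k/K$. So it is at most $\bar\theta$. Also $q_j/y\le k/r\le1$ for $j<K$. Hence
\[
Y_\theta(x)\le x^{2-K}\sum_{i=1}^{K-1}\max\bigl(1,\ \bar\theta\,(ix/K)^i\bigr)\qquad(x\ge2).
\]
These estimates and \eqref{eq:Y1} give the upper bounds in the last five columns.
\[
\begin{array}{c|c|ccccc}
k&\Lambda&\beta_1&\beta_2&Y_\theta(1)&Y_\theta(2)&Y_\theta(k/2)\\\hline
5&3.44&0.501&0.160&2.78&1.68&1.87\\
6&4.50&0.561&0.179&3.34&1.70&2.13\\
7&5.25&0.624&0.199&3.89&1.72&2.47
\end{array}
\]
They prove all the required inequalities except the one for $k=5$ and $x=2$. For that one we keep the dependence on $r$:
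\begin{gather*}
\beta_1\le\frac{0.501(r-1)}{r-0.002}\le0.501-\frac{0.49}r,\\
Y_\theta(2)\le\frac14\Bigl(\frac{27}8\bar\theta+\frac5r(\bar\theta+1)\Bigr)\le1.103+\frac{2.89}r .
\end{gather*}
Thus $4\beta_1+Y_\theta(2)\le3.107+0.93/r<3.44$.

\smallskip\noindent\emph{Case $k\ge8$.}
Now $\rho<0.4$ and $x_K\ge\frac67x$. Moreover,
\[
\frac{2\mu_k}k=\frac{k+1}{r+1}\le\frac{9y}{7+2y},\qquad q_K\le\frac{8y}{7+y},\qquad\mu_K\le\frac{ky}2 .
\]

First let $1\le x\le2$. Put $C=e^{\eta_1\mu_k}$ and $\theta=C^{6/k}\le1+0.52y$. Since $C\ge\theta$,
\[
S(x)\le C+\frac{Cy}{\theta x^2}\,Y_\theta(x).
\]
The tangent line to $z^{k/6}$ at $z=\theta$ gives
\[
E^k\ge(1+3u)^{k/6}\ge C+\frac{Cy}{\theta x^2}\cdot\frac k6\,(4.5-0.52x^2).
\]
So it suffices to prove $Y_\theta(x)\le\frac k6(4.5-0.52x^2)$, and by convexity only for $x=1,2$. For $x=1$ this follows from \eqref{eq:Y1}. For $x=2$, use $\theta q_j/y\le\frac{8(1+0.52y)}{7+y}\le1.52$ and $x_K\ge\frac{12}7$ to get
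\[
Y_\theta(2)\le1.52\cdot2^{2-K}\sum_{j=2}^Kx_K^{\,j-1}\le1.52\cdot2\rho\cdot\frac{12}5<3<\frac k6\cdot2.42 .
\]

Now let $2\le x\le k/2$, and put $\omega=ky/x^2$. We have $(N+1)^2\eta_N\le0.535$ for $N\ge1$, and $(N+1)^2\eta_N\le0.384$ for $N\ge2$. Lemma \ref{lem:w}(b) therefore gives
\[
w_k(x)\le e^{\omega/4}x^K,\qquad w_j(x_j)\le w_j(x_K)\le e^{3\omega/8}x_K^{\,j-1}\quad(j\le K).
\]
Summing a geometric series of ratio $y/x_K$, we obtain
\[
S(x)\le e^{\omega/4}+b\,\omega\,e^{3\omega/8},\qquad b=\frac{\rho\,x\,q_K}{ky(1-y/x_K)}.
\]
The function $(7+y)(1-y/x_K)$ is concave in $y\in[0,1]$, so
\[
b\le\frac{0.4}k\max\Bigl(\frac{8x}7,\ \frac{x^2}{x-7/6}\Bigr).
\]
The right side is convex in $x$. It is at most $0.24$ on $[2,\frac52]$ and at most $0.29$ on $[2,\frac k2]$.

Put $c=0.5$ if $x\le\frac52$, and $c=0.55$ otherwise. Then $b\le c-\frac14$. Since $u\le3/(2x^2)$, we also have $\log E^k\ge\frac{\log(1+3u)}{4u}\,\omega\ge c\,\omega$. Consequently,
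\[
E^k-e^{\omega/4}\ge e^{c\omega}-e^{\omega/4}\ge\bigl(c-\tfrac14\bigr)\omega\,e^{(c+1/4)\omega/2}\ge b\,\omega\,e^{3\omega/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We verify \eqref{eq:line}. Suppose first that $H\ge1$, and that $k\ge5$ or $G\le2$. Take $x=H$. Since $HE(H)\le G$, Lemma \ref{lem:S} applies and gives $(G/H)^k\ge E(H)^k\ge S(H)$.

In the remaining cases $H\le N\le G$, where either $N=1$, or $N=2$ and $k\le4$. Take $x=N$, write $u=u(N)$ and $E=E(N)$, and put $z=G^2/N^2\ge1$. Let $X$ be the left side of \eqref{eq:line}. If $z\ge E^2$, then $X\ge z^{k/2}\ge E^k$. If $1\le z\le E^2$, then \eqref{eq:gap} gives
\[
X\ge z^{k/2-1}\bigl(k\sqrt{z+u}-Kz\bigr).
\]
The second factor is concave in $z$, positive at $z=1$, and equal to $E^2$ at $z=E^2$. So the product is log-concave on $[1,E^2]$ and is smallest at an endpoint. In all cases,
\[
X\ge\min\bigl(E^k,\ 1+k(\sqrt{1+u}-1)\bigr).
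\]

For $N=1$ we have $\sqrt{1+u}-1\ge0.58y$ and $E<2$. So $X\ge S(1)$ by Lemmas \ref{lem:integer} and \ref{lem:S}. For $N=2$ we have $\sqrt{1+u}\ge E\ge1+y/8$. So $X\ge1+ky/8\ge S(2)$ by Lemma \ref{lem:integer}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pal}}\label{sec:main}

Write $\lambda-1=(\lambda_1-1,\dots,\lambda_r-1)$. The next lemma covers the values of $H$ that Theorem \ref{thm:crit} leaves out.

\begin{lemma}\label{lem:shift}
In the setting of Theorem \ref{thm:arith}, suppose that $H\ge\max(2,k/2)$. Then $p_j(\lambda-1)>0$ for $j<k$, and $p_{k-1}(\lambda-1)\ge1$.
\end{lemma}

\begin{proof}
Consider
\[
\Psi(z)=\sum_{i=1}^kz_i\prod_{l\ne i}(1-z_l)-k\prod_{i=1}^kz_i .
\]
We claim that $\Psi(z)\ge0$ if all $z_i\ge0$ and $\sum_iz_i\le\min(2,k/2)$. Fix the sum, and take a minimizer with the fewest nonzero coordinates. When two coordinates vary with a fixed sum, $\Psi$ is an affine function of their product. If they were nonzero and unequal, this function would be constant, and one of them could be made zero. So the minimizer has, say, $n$ nonzero coordinates, all equal to some $\zeta$.

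If $n=1$, then $\Psi=\zeta$. If $2\le n<k$, then $\zeta\le1$ and $\Psi=n\zeta(1-\zeta)^{n-1}$. If $n=k$, then $\zeta\le\frac12$ and $\Psi=k\zeta\bigl((1-\zeta)^{k-1}-\zeta^{k-1}\bigr)$. This proves the claim.

Let $0<c\le1$ and $z_i=c/\xi_i$, with $\xi_i$ as in \eqref{eq:Pk}. Then $\sum_iz_i=ck/H\le\min(2,k/2)$. Since $P_{k-1}=P_k'/k$,
\[
P_{k-1}(-c)-c^{k-1}=\frac{\xi_1\cdots\xi_k}{kc}\,\Psi(z)\ge0 .
\]
Hence all zeros of $P_{k-1}$ are less than $-1$, and $P_{k-1}(-1)\ge1$. So the polynomial $P_{k-1}(x-1)=\sum_j\binom{k-1}jp_j(\lambda-1)x^{k-1-j}$ has positive coefficients and constant term at least $1$.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $2\le k\le r$, and let $\lambda\in\mathbb R^r$ be a conjugate vector with $p_j(\lambda)>0$ for $j<k$ and $p_{k-1}(\lambda)\ge1$. Then some $r$-colorable complex has $f_j=e_j(\lambda)$ for $j<k$ and $f_k\ge e_k(\lambda)$.
\end{proposition}

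\begin{proof}
We use induction on $k$ and, for fixed $k$, on the positive integer $e_1$.

Let $k=2$ and $N=\lfloor e_1/r\rfloor$. The product $\prod_i(2\lambda_i-2N-1)$ is an odd integer. So $\sum_i(2\lambda_i-2N-1)^2\ge r$ by the AM--GM inequality. For $\tau^r(e_1)$ the same sum equals $r$, and the two vectors have the same coordinate sum. Hence $e_2(\lambda)\le\binom{e_1}2_r$, and the Tur\'an graph has the required property.

Let $k\ge3$. Maclaurin's inequality, applied to the negatives of the zeros of $P_{k-1}$, gives $p_{k-2}\ge1$. Apply the statement for $k-1$ and delete the surplus faces. This shows that $(1,e_1,\dots,e_{k-1})$ satisfies the inequalities of Theorem \ref{thm:ffk}.

If $e_k\le\binom rk$, we may append $\binom rk$ to this vector, because $\partial_k^{(r)}\bigl(\binom rk\bigr)=\binom r{k-1}\le e_{k-1}$. So assume $p_k>1$, and define $G$ and $H$ as in Theorem \ref{thm:arith}. If $H\le\max(2,k/2)$, then Theorems \ref{thm:arith} and \ref{thm:crit} allow us to append $e_k$.

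Otherwise, Lemma \ref{lem:shift} shows that the conjugate vector $\lambda-1$ satisfies the hypotheses, with a smaller value of $e_1$. Let $\Delta$ be an $r$-colored complex for $\lambda-1$. Following a construction of Bj\"orner, Frankl and Stanley \cite{BFS}, take a new vertex of each color. Let $\Delta^+$ consist of the sets $F\cup U$, where $F\in\Delta$ and $U$ is a set of new vertices whose colors do not occur in $F$. This is an $r$-colorable complex, and
\[
f_j(\Delta^+)=\sum_{i=0}^j\binom{r-i}{j-i}f_i(\Delta),\qquad e_j(\lambda)=\sum_{i=0}^j\binom{r-i}{j-i}e_i(\lambda-1).
\]
Thus $\Delta^+$ has the required property for $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $r=\deg A\ge1$. Then $A(t)=\prod_{i=1}^r(1+\lambda_it)$, where the $\lambda_i$ are positive and $\prod_i(x-\lambda_i)\in\mathbb Z[x]$. Factoring this polynomial over $\mathbb Z$ splits $\lambda$ into conjugate vectors. A join of balanced complexes is balanced, and its $f$-polynomial is the product of those of the factors. So we may assume that $\lambda$ is itself a conjugate vector.

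If $r=1$, take $a_1$ isolated vertices. If $r\ge2$, then $p_r=a_r\ge1$, so $p_{r-1}\ge1$ by Maclaurin's inequality. Apply Proposition \ref{prop:ind} with $k=r$, and delete $r$-element faces until exactly $a_r$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pal}]
The polynomial $\sum_i\gamma_it^i$ lies in $\N[t]$, has constant term $1$ and is real-rooted; see \cite{Gal} and \cite[Theorem 1.5]{GK}. By Theorem \ref{thm:main}, $\gamma(h)$ is the $f$-vector of a balanced complex $\Gamma$.

Let $\B_n$ be the ballot complex, whose faces are the sets $\{s_1<\dots<s_i\}\subseteq\{1,\dots,n\}$ with $s_l\ge2l$ for all $l$. All its facets have $\lfloor n/2\rfloor$ elements, and $f_i(\B_n)=\binom ni-\binom n{i-1}$ for $i\le\lfloor n/2\rfloor$ \cite[Section 6]{NPT}. As in \cite[Proposition 6.4]{NPT}, put
\[
\mathcal L=\{F\sqcup B: F\in\Gamma,\ B\in\B_{d-2|F|}\}.
\]
Since $\B_n\subseteq\B_{n+2}$, this is a simplicial complex, and all its facets have $\lfloor d/2\rfloor$ elements. For $i\le\lfloor d/2\rfloor$,
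\[
f_i(\mathcal L)=\sum_{j\le i}\gamma_j\left(\binom{d-2j}{i-j}-\binom{d-2j}{i-j-1}\right)=g_i .
\]

Replacing an element of a face of $\B_n$ by a larger one gives another face. So $\B_n$ is shifted, and hence shellable \cite[Section 11]{BjW}. List the faces $F$ of $\Gamma$ in order of increasing size. For each $F$ in turn, list the facets $F\sqcup B$ along a shelling of $\B_{d-2|F|}$. A subset $F'\sqcup B'$ of $F\sqcup B$ lies in no earlier facet exactly when $F'=F$ and $B'$ lies in no earlier facet of $\B_{d-2|F|}$. These subsets have a unique minimal member, so the list is a shelling of $\mathcal L$.

A simplicial complex is a multicomplex, so the last assertion follows from the $g$-theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:flag}}

We combine two known results. Smith \cite{Smith} proved that infinitely many totally positive algebraic integers have trace less than $1.9$ times their degree. Brouwer \cite{Brouwer} proved that a $K_{r+1}$-free graph with $n\ge2r+1$ vertices and at least $\binom n2_r-\lfloor n/r\rfloor+2$ edges is $r$-partite.

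\begin{proof}[Proof of Proposition \ref{prop:flag}]
Only finitely many of Smith's integers have any given degree. So we can choose one of degree $\ell\ge30$, with trace $T$ and minimal polynomial $\varphi$. Put $r=2\ell$, so that $T\le r-3$. Let $z_1,\dots,z_r$ be the zeros of $\varphi(x^2)$; they are real and satisfy $z_i^2\le T$. For any integer $N\ge r$, the polynomial
\[
A(t)=\prod_{i=1}^r\bigl(1+(N+z_i)t\bigr)
\]
is real-rooted and has positive integer coefficients, with $a_1=rN$ and $a_2=\binom r2N^2-T$.

Suppose that $A(t)$ counts the cliques of a graph. This graph is $K_{r+1}$-free, so it is $r$-partite by Brouwer's theorem. Its $r$ classes are nonempty because $a_r>0$. At most $\binom r2N^2$ pairs of vertices lie in different classes, so at most $T\le r-3$ of these pairs are nonadjacent. The complement of the graph therefore has at least three components. Hence $A(t)$ is a product of three nonconstant integer polynomials.

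On the other hand, $t^rA(1/t)=\varphi\bigl((t+N)^2\bigr)$ has degree $2\ell$, and each of its zeros has degree at least $\ell$ over $\mathbb Q$. So it has at most two irreducible factors, a contradiction.
\end{proof}

\end{document}
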